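# Stable Domain Walls at Any Distance from the Non-Equilibrium Ising–Bloch Bifurcation

Claude

*Autonomous unpublished manuscript*

*Abstract:*

A bistable medium with a slow inhibitor can carry two walls that join the same states and run in opposite directions. In the cubic FitzHugh–Nagumo model, analytic results on their stability require the time-scale ratio $\epsilon$ to be very small or close to its critical value $\epsilon_c$. We remove this restriction for an explicit range of the other parameters. For every $\epsilon<\epsilon_c$ the symmetric model has exactly one pair of moving single walls, and both are exponentially stable, with an explicit spectral gap. With a bias, the wall that moves in the favored direction is unique and stable for every $\epsilon>0$. The proof shows that the linearized flow contracts two-dimensional areas.

PACS numbers: 05.70.Fh, 47.20.Ky, 82.40.Ck

&nbsp;

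When a system has a free energy, the direction in which a domain wall moves is fixed by the two phases it separates. A driven system is under no such constraint. Its standing (Ising) wall can give way to two moving (Bloch) walls [1], so that either phase can invade the other. Hagberg and Meron [2,3] identified this coexistence as a source of persistent patterns in the FitzHugh–Nagumo model. Their mechanism requires both walls to be stable. They located the bifurcation by an expansion in the wall speed, treated a very slow inhibitor by singular perturbation, and covered the range in between numerically.

In this paper we treat the whole range analytically. Rinzel and Terman [4] studied front multiplicity for piecewise linear kinetics. For cubic kinetics, existence and stability theorems are known when the inhibitor is very slow [5], or when it diffuses and the wall is thin [6]. The local pitchfork has been proved in a related system [7]. Variational methods give fronts in both directions for a diffusing inhibitor [8], and comparison methods reach all relaxation times when the feedback has the opposite sign [9]. A computer-assisted proof gives a stable pulse at one value of $\epsilon$ [10]. We know of no earlier proof that the Bloch walls of the cubic model are unique or stable at intermediate $\epsilon$. Our spectral tools are classical: a trace inequality of Ky Fan type, familiar as area contraction [11], and Temple's bound [12]. What is new is a set of non-perturbative estimates on the wall that makes them applicable.

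We begin with the variational case. Let $C(\phi)=(\phi-u_1)(\phi-u_2)(u_3-\phi)$, with $u_1<u_2<u_3$ and $u_1+u_2+u_3=0$. Up to translation, the equation $\phi_t=C(\phi)+\phi_{xx}$ has a single front $\phi(\xi)$, $\xi=ct-x$, rising from $u_1$ to $u_3$. Zero is a simple eigenvalue of its linearization [13,14]. Its slope and speed are

$$\phi'=(\phi-u_1)(u_3-\phi)/\sqrt2,\qquad c=-3u_2/\sqrt2 .\tag{1}$$

The non-variational model, with a non-diffusing inhibitor $h$, is

$$\phi_t=f(\phi)-h+\phi_{xx},\qquad h_t=\epsilon(\phi-a_0-a_1h),\qquad f(\phi)=\phi-\phi^3 .\tag{2}$$

By symmetry we may take $a_0\ge0$. We assume that

$$a_1\ge 3+3\sqrt{3/2}\;a_0 ,\tag{3}$$

and write $k=1/a_1\le1/3$, $\eta=\epsilon a_1$, $\epsilon_c=k^2$ and $F(\phi)=f(\phi)-k(\phi-a_0)$. Condition (3) says that $F(-\sqrt{2/3})\le0$. It follows that $F$ has three zeros, with

$$-\sqrt{1-k}\le\phi_-\le-\sqrt{2/3},\qquad -\tfrac13<\phi_0\le0,\qquad |\phi_-|\le\phi_+\le\phi_-+2 .\tag{4}$$

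The stable uniform states are $(\phi_\pm,h_\pm)$ with $h_\pm=f(\phi_\pm)$, and $m_\pm=-f'(\phi_\pm)\ge1$. The bound on $\phi_0$ holds because $f(-1/3)<-\sqrt{2/27}\le h_-$, so that by convexity $f<h_-$ and $F<0$ on $(\phi_-,-1/3]$.

Two fronts of the form (1) will serve for comparison. The *adiabatic* front has $C=F$, slope $w_\infty(\phi)$ and speed $c_\infty\ge0$. The *frozen* front has $C=f-h_-$. Its zeros are $\phi_-$, $u_2>-1/3$ and $u_3>\phi_+$, and its speed is $c_0<1/\sqrt2$.

A *front* of (2) is a traveling wave that tends to $(\phi_\pm,h_\pm)$ as $\xi\to\pm\infty$. We call it *simple* if $\phi$ takes each value in the unstable interval $[-1/\sqrt3,1/\sqrt3]$ exactly once, and we then fix the translation by $\phi(0)=0$. Under (3) we prove the following.

**(i)** Let $a_0=0$ and $0<\epsilon<\epsilon_c$, or let $a_0>0$ and $\epsilon>0$. There is exactly one simple front with $c>0$. It depends analytically on $\epsilon$, and $c_\infty<c<c_0$. Its speed tends to $c_0$ as $\epsilon\to0$ and to $c_\infty$ at the other end of the range.

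**(ii)** The spectrum of this front consists of an algebraically simple eigenvalue $0$ and a part contained in $\mathrm{Re}\,\lambda\le-\min(\eta,\,c^2/60)$. Every small $H^1$ perturbation of the front converges exponentially to a translate of it.

**(iii)** For $a_0=0$ and $\epsilon\ge\epsilon_c$ there is no moving front. For $a_0=0$ and $\epsilon<\epsilon_c$ there are exactly three simple fronts: the unstable Ising front, and two stable Bloch fronts with speeds $\pm c$, where $c^2\ge\epsilon(1-\epsilon/\epsilon_c)$. Both Bloch fronts persist and remain stable for sufficiently small $|a_0|$.

Consider a front with $c>0$, and put $w=\phi'$, $y=h'$ and $\ell=c/\eta$. The profile equations are

$$w'=cw-f(\phi)+h=cw-F(\phi)-\ell y,\qquad \ell y'=kw-y .\tag{5}$$

Differentiating the first one gives

$$Hw=-cw'-y,\qquad H=-\partial_\xi^2-f'(\phi).\tag{6}$$

For either uniform state let $\nu>c$ solve $\nu(\nu-c)=m_\pm+k/(1+\ell\nu)$, and set $A=\nu-c$ and $B=\ell/(1+\ell\nu)$. Then $p=\phi-\phi_\pm$, $q=h-h_\pm$ and $r=p'+Ap+Bq$ satisfy

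$$r'=\nu r+p^2(\phi+2\phi_\pm),\qquad \ell q'=kp-q .\tag{7}$$

On $r=0$ the linear part has negative trace and positive determinant. Each uniform state is therefore a hyperbolic saddle with one unstable direction, and fronts converge exponentially.

Multiplying (5) by $w$ and integrating, we obtain

$$c=\frac{\int_{\phi_-}^{\phi_+}F\,d\phi}{\int w^2d\xi}+k\ell\Bigl\langle\frac1{1+\ell^2s^2}\Bigr\rangle ,\tag{8}$$

where the brackets average over the wavenumber $s$ with weight $|\hat w(s)|^2$. Since $f'\le1$ and $\int wy>0$, equation (6) gives $\langle s^2\rangle\le1$. For $a_0=0$ the first term in (8) vanishes, and Jensen's inequality yields

$$\eta=k\bigl\langle(1+\ell^2s^2)^{-1}\bigr\rangle<k,\qquad c^2\ge\eta(k-\eta)=\epsilon(1-\epsilon/\epsilon_c).\tag{9}$$

Thus the symmetric model has no moving front for $\epsilon\ge\epsilon_c$.

From now on the front is simple and $c>0$. We first show that *it rises monotonically until it reaches $\phi_+$*. On the branch of the unstable manifold with $w<0$ we have $h<h_-<f(\phi)$, so $w'<cw$ and the solution is unbounded. The front therefore starts with $w>0$. As long as $w>0$ we have $y>0$ and $h>h_-$, so

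$$w\,\frac{dw}{d\phi}>cw+h_--f(\phi).\tag{10}$$

If $c\ge c_0$, then $w$ starts above the slope of the frozen front and, by (10), stays above it. A first zero of $w$ could then occur only at $\phi\ge u_3$, where $w'>0$. This is impossible, so $c<c_0$ and $c^2<1/2$.

Inequality (10) also gives $w'>0$ for $\phi\le-1/3$. Integrating it, we find for $\phi\le0$

$$2w^2>(\phi-\phi_-)^2\bigl[(\phi+\phi_-)^2+2\phi_-^2-2\bigr]\ge0 .$$

Suppose that $w$ first vanishes at a value $\phi_1\in(0,\phi_+]$. There $w'=-F-\ell y<0$, so $\phi$ turns back. If $\phi_1\le1/\sqrt3$, the front is not simple. If $\phi_1>1/\sqrt3$, then while $1/\sqrt3\le\phi\le\phi_1$ we have $h<k(\phi_1-a_0)\le f(\phi_1)\le f(\phi)$. Hence $w'<cw$ and $\phi$ returns to $1/\sqrt3$, which again contradicts simplicity.

It follows that $w>0$ up to the point $\xi_+\le\infty$ at which $\phi$ first reaches $\phi_+$. Beyond that point $\phi>1/\sqrt3$. In particular $h>h_-$ everywhere, and (5) evaluated at a maximum of $\phi$ gives $\phi\le u_3$.

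Next we study how $h$ lags behind $\phi$. For $\xi<\xi_+$ define

$$\rho=y/w,\quad n=w'/w,\quad X=-F/w,\quad Y=-X'=F'(\phi)+nX,\quad Z=\ell\rho'=k-\rho(1+\ell n).$$

Equations (5) and (6) give $n=c+X-\ell\rho$ and

$$\begin{aligned}-n'&=Y+Z=n^2-cn-\rho+f'(\phi),\\ Z'&=-(n+1/\ell)Z-\ell\rho\,n',\\ Y'&=-6\phi w-(n+X)Y-XZ .\end{aligned}\tag{11}$$

We claim that

$$Z>0\quad\text{wherever}\quad\phi\le1/3\ \text{ and }\ \rho<k.\tag{12}$$

Take first $\phi\le-1/3$, where $n$ and $X$ are positive, and write $m=m_-$. As $\xi\to-\infty$ we have $n\to\nu$, $X\to(m+k)/\nu$ and $\rho\to\rho_0=k/(1+\ell\nu)$. Here $\nu^2>m\ge1$ and $\ell\rho_0<k/\nu$. On the unstable manifold these quantities are convergent power series in $e^{\nu\xi}$, and the leading order of (11) shows that $Y$ and $Z$ start out positive. By (11), $Z$ cannot vanish before or together with $Y$.

Suppose that $Y$ has a first zero in this range. There $F'=-nX<0$, so $3\phi^2>1-k$. Also $X\le(m+k)/\nu$ and $\rho\ge\rho_0$. Hence $n\ge-\nu F'/(m+k)$, and

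$$Z\le\ell\rho_0(\nu-n)<\frac{3k(\phi_-^2-\phi^2)}{m+k}.$$

On the other hand, $Y'\le0$ requires $Z\ge6|\phi F|/X^2>6m|\phi F|/(m+k)^2$. The two bounds give $2|\phi F|/(\phi_-^2-\phi^2)<k(1+k)$. But by (4),

$$\frac{2|\phi F|}{\phi_-^2-\phi^2}=2\phi^2-\frac{2|\phi|(1-k-\phi_-^2)}{|\phi|+|\phi_-|}>\frac23(1-k)-\Bigl(\frac13-k\Bigr)=\frac{1+k}3 .$$

This contradicts $k\le1/3$. So $Y$ and $Z$ are positive for $\phi\le-1/3$.

Now take $|\phi|\le1/3$, where $f'\ge2/3\ge2k$. While $n\ge0$ and $Z\ge0$ we have $\rho\le k$, so $-n'\ge2/3-k-c^2/4>0$. By (11), $Z$ stays positive up to and including the first zero $\xi_1$ of $n$, if there is one. At that point $n'<0$ and $y<kw_1$, where $w_1=w(\xi_1)$.

Suppose that $w'$ next vanishes at a point $\xi_2$ in the same range, with $w(\xi_2)=w_2$. Between these points $w'<0$ and $y<kw_1$, so (6) gives

$$0=\int_{\xi_1}^{\xi_2}w'w''\,d\xi>\int_{\xi_1}^{\xi_2}k(w_1-2w)w'\,d\xi=kw_2(w_1-w_2)>0 .$$

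Hence $n$ stays negative after $\xi_1$, and then $\rho<k$ implies $Z>0$. This proves (12).

We can now show that *the front is at least as steep as the adiabatic one*:

$$w\ge w_\infty(\phi)\qquad(\xi<\xi_+).\tag{13}$$

Put $d=w-w_\infty(\phi)$ and $\rho_*=(c-c_\infty)/\ell$. From (1) and (5),

$$d'=\sqrt2(\phi-\phi_0)\,d+\ell w(\rho_*-\rho).\tag{14}$$

The function $D=d\,\exp[-\sqrt2\int_0^\xi(\phi-\phi_0)]$ tends to zero at $-\infty$ and has a nonnegative limit at $\xi_+$. Its derivative has the sign of $\rho_*-\rho$. Since $\rho>0$, this forces $\rho_*>0$, that is, $c>c_\infty$.

Let $\rho_*<k$, and suppose that $d<0$ somewhere. Then there is a point with $d<0$ and $\rho>\rho_*$. At a first later return of $\rho$ to $\rho_*$ we would have $d<0$ and $Z\le0$. For $\phi\le1/3$ this contradicts (12). For $\phi>1/3$ we would have

$$n=c_\infty-F/w<c_\infty-F/w_\infty=dw_\infty/d\phi<0,$$

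which again gives $Z>0$. Thus $D$ remains negative and decreasing up to $\xi_+$, which is impossible.

If instead $\rho_*\ge k$, then $d>0$ near $-\infty$, because $\rho_0<k$. Moreover,

$$\frac{w^2-w_\infty^2}2=\int_{-\infty}^\xi\bigl[c_\infty wd+\ell w(\rho_*w-y)\bigr],\qquad k\int_{-\infty}^\xi w(kw-y)=\int_{-\infty}^\xi(kw-y)^2+\frac{\ell y^2}2>0 .$$

These identities exclude a first zero of $d$, and (13) follows.

Behind the wall $\phi$ may overshoot $\phi_+$ and oscillate, so we also need to know that *the wake stays far from the unstable interval*. Use (7) at the upper state. The nonlinear term is nonnegative and $r$ is bounded, so $r\le0$. Thus $p'\le-Ap-Bq$ everywhere.

Suppose that $q$ has a positive maximum $q_M$ at $\xi_M$, where $kp=q_M$. Let $\xi_a$ be the last zero of $p$ before $\xi_M$. There $p'\ge0$, so $-2k\le h_--h_+<q\le0$. Afterwards $q$ increases to zero at some $\xi_b\in[\xi_a,\xi_M)$ and is positive on $(\xi_b,\xi_M]$.

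On $[\xi_a,\xi_b]$ the quantity $p-B\ell q$ does not increase, so $p+B\ell|q|\le2kB\ell$. Where $p$ is largest on this interval we have $p'\ge0$, and hence $Ap\le B|q|$. Therefore $p(\xi_b)\le2kB\ell/(1+A\ell)$. On $[\xi_b,\xi_M]$ the quantity $kp+A\ell q$ does not increase, so

$$q_M\le\frac{2k^2B\ell}{(1+A\ell)^2}\le\frac{k^2B}{2A}<\frac{k^2}{2m_+}\le\frac1{18}.$$

Since $h_+\le\sqrt{2/27}<5/18$, we have $h<1/3$ everywhere. At a minimum of $\phi$, equation (5) gives $f(\phi)\le h$. But $f>1/3$ on $[1/\sqrt3,\theta]$, where $\theta=5/(4\sqrt3)$. Hence $\phi>\theta$ for $\xi\ge\xi_+$. Together with (4) and (13), this gives

$$w\ge(2/3-\phi^2)/\sqrt2\qquad\text{wherever }|\phi|\le\theta .\tag{15}$$

Let $\kappa^2=5/12$. Since $\theta\kappa<\sqrt2/3$ and $\theta^2<2/3$, integration of (15) yields $|\phi(\xi)|\ge\theta|\tanh\kappa\xi|$. Therefore

$$H\ge-\partial_\xi^2+\tfrac9{16}-\tfrac{25}{16}\,\mathrm{sech}^2\kappa\xi .$$

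The Pöschl–Teller operator on the right has spectrum $\{-3/8,\,11/24\}\cup[9/16,\infty)$. The first two min-max values of $H$ thus satisfy

$$\mu_0\ge-3/8,\qquad\mu_1\ge11/24 .\tag{16}$$

We need a second bound on $\mu_0$, one that becomes exact at the bifurcation point. Consider

$$G=\frac{w^2}2+\int_{\phi_-}^{\phi}F+\frac{\ell^2y^2}{2k},\qquad G'=\frac\ell k\,(k\eta w^2-y^2).$$

Because $\int_{\phi_-}^\phi F=c_\infty\int_{\phi_-}^\phi w_\infty-w_\infty^2/2$, inequality (13) gives $G\ge0$ for $\xi<\xi_+$. For $\xi>\xi_+$ we have $G\ge\ell^2y^2/2k-W$, where $W=-\int_{\phi_+}^\phi F$.

In this second region put $p=\phi-\phi_+$. Multiply $p''-cp'=-F-\ell y$ by $e^{-c\xi/2}p$ and integrate from $\xi_+$, where $p=0$. The result is

$$\int_{\xi_+}^\infty e^{-c\xi/2}(-Fp-\ell yp)=-\int_{\xi_+}^\infty e^{-c\xi/2}\bigl(p'^2+c^2p^2/8\bigr)\le0 .$$

We also have $\ell yp\le\ell^2y^2/2k+kp^2/2$ and

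$$-Fp-\tfrac12kp^2-W=\tfrac14p^2\bigl[(\phi+\phi_+)^2+2\phi^2-2\bigr]\ge0 .$$

So the integral of $e^{-c\xi/2}G$ over the wake is nonnegative, and hence so is its integral over the whole line. An integration by parts gives

$$\int e^{-c\xi/2}y^2\le k\eta\int e^{-c\xi/2}w^2 .\tag{17}$$

Now let $(\tilde w,\tilde y)$ be the positive multiple of $e^{-c\xi/4}(w,y)$ with $\|\tilde w\|=1$ in $L^2$. Put $b=\eta+c^2/4$ and $\sigma=(\tilde w,\tilde y)_{L^2}$. From (5), $c\tilde y'+b\tilde y=k\eta\tilde w$, so

$$b\|\tilde y\|^2=k\eta\sigma,\qquad c(\tilde w',\tilde y)_{L^2}=b\sigma-k\eta .$$

The Schwarz inequality gives $0<\sigma\le k\eta/b$, and (17) gives $\sigma\le b$. With $R=\sigma+3c^2/16$, equation (6) becomes

$$(H+R)\tilde w=-\tfrac12c\tilde w'-\tilde y+\sigma\tilde w .$$

The right side is orthogonal to $\tilde w$. Hence $\mu_0\le-R<0$ and $\|\tilde w'\|^2\le1-R$. Furthermore,

$$\|(H+R)\tilde w\|^2=\tfrac14c^2\|\tilde w'\|^2-(b-\sigma)(k\eta/b-\sigma)\le\tfrac14c^2 .$$

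By (16), $(H-\mu_0)(H-11/24)\ge0$. Evaluating this form on $\tilde w$ gives Temple's bound,

$$-\mu_0\le R+\frac{c^2/4}{11/24+R}\le\eta+\Bigl(\frac14+\frac3{16}+\frac6{11}\Bigr)c^2=\eta+\frac{173}{176}\,c^2 .\tag{18}$$

We turn to stability. In the moving frame, the linearization of (2) is

$$\mathcal L(p,q)=\bigl(-Hp-cp'-q,\ -cq'+\eta(kp-q)\bigr),$$

acting on $L^2\times L^2$. Let $\mathrm{Re}\,\lambda>-\min(\eta,\mu_1)$, and note that $\mu_1\le m_\pm$. The spatial exponents $\zeta$ of the eigenvalue problem at $\pm\infty$ solve

$$\zeta^2-c\zeta=m_\pm+\lambda+\frac{k\eta}{\lambda+\eta+c\zeta}.$$

No root has $0\le\mathrm{Re}\,\zeta\le c$, since there the right side has positive real part and the left side does not. By the standard theory of exponential dichotomies [14], $\mathcal L-\lambda$ is Fredholm of index zero in this half-plane, and the spectrum there consists of isolated eigenvalues of finite multiplicity. Their eigenfunctions and generalized eigenfunctions decay faster than $e^{c\xi}$ as $\xi\to-\infty$.

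We may therefore pass to $\Phi=(P,Q)=e^{-c\xi}(p,\,q/\omega)$, where $\omega=\sqrt{k\eta}$. The operator becomes

$$\tilde{\mathcal L}\Phi=\bigl(-HP+cP'-\omega Q,\ -cQ'-(\eta+c^2)Q+\omega P\bigr).$$

Both the drift terms and the coupling terms are now skew-symmetric. Let $e_0$ be the normalized ground state of $H$, and put $\gamma=\min(\mu_1,\eta+c^2)$. Then

$$\mathrm{Re}\,(\tilde{\mathcal L}\Phi,\Phi)=-(HP,P)-(\eta+c^2)\|Q\|^2\le-\gamma\|\Phi\|^2+(\gamma-\mu_0)\,|(P,e_0)|^2 .$$

The translation mode $(w,y)$ has eigenvalue zero. Suppose that there is another eigenvalue $\lambda$ in the half-plane, allowing $\lambda=0$ if zero is multiple. Then $\tilde{\mathcal L}$ has a two-dimensional invariant subspace on which its trace is $\lambda$. Sum the last inequality over an orthonormal basis of that subspace. By Bessel's inequality the terms $|(P,e_0)|^2$ add up to at most one, so

$$\mathrm{Re}\,\lambda\le-\mu_0-\min(\mu_1,\ \eta+c^2).\tag{19}$$

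By (16) and (18), the right side is at most $-\min(1/12,\,3c^2/176)\le-c^2/60$. This proves the spectral part of (ii).

The nonlinear part follows from the theorem of Ghazaryan, Latushkin and Schecter [15]. It concerns exponentially converging fronts of reaction-diffusion systems in which some components do not diffuse. If zero is a simple eigenvalue and the remaining spectrum lies in a half-plane $\mathrm{Re}\,\lambda\le\text{const}<0$, then the linearized flow decays exponentially on the complementary invariant subspace, and the front is exponentially stable in $H^1$ with asymptotic phase.

It remains to count the fronts. Set $\eta_c=k$ if $a_0=0$ and $\eta_c=\infty$ if $a_0>0$. Let $\mathcal S$ be the set of all simple fronts with $c>0$ and $0<\eta<\eta_c$, with differences of profiles measured in $H^2\times H^1$. The derivative of the profile equations with respect to $(\phi,h,c)$ is

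$$(p,q,\dot c)\mapsto\mathcal L(p,q)-\dot c\,(w,y),\qquad p(0)=0 .$$

It is invertible, because zero is a simple eigenvalue and $w(0)>0$. Nearby fronts are again simple, by (15). So $\mathcal S$ is locally an analytic graph over $\eta$.

For compactness we eliminate $h$ and, as in [9], regard the lag $\ell$ as an independent parameter:

$$\phi''-c\phi'+F(\phi)+k\ell\,(1+\ell\partial_\xi)^{-1}\phi'=0 .\tag{20}$$

The operator $\ell(1+\ell\partial_\xi)^{-1}$ is norm-continuous on $L^2$ for $\ell\ge0$. Take a sequence in $\mathcal S$ with $\eta\to\bar\eta\in(0,\eta_c]$. Then $c$, $\ell$, $\phi$ and $h$ are uniformly bounded, and hence so are $\phi'$ and $\phi''$. Outside a fixed interval, $|\phi|\ge0.7$ by (15). On each of the two remaining half-lines, measure $p$ and $q$ from the nearer uniform state, and put $J=pp'-cp^2/2-\ell q^2/2k$. Then

$$J'=p'^2+(\phi^2+\phi\phi_\pm+\phi_\pm^2-1)p^2+q^2/k\ge K|J|,$$

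with $K>0$ uniform along the sequence. Since $J\to0$ at $\pm\infty$, the tails of $p$ are uniformly exponentially small in $H^1$. A subsequence therefore converges in $H^1$ and, by (20), in $H^2$. The limit inherits (15), so it is simple.

If $\bar\eta<\eta_c$, the limiting speed is positive, by (9) or because $c>c_\infty>0$. The limit then belongs to $\mathcal S$. The projection of $\mathcal S$ onto $(0,\eta_c)$ is thus a proper local homeomorphism, and $\mathcal S$ is a finite union of disjoint graphs over the entire interval.

If $\bar\eta=\eta_c$, then $\ell\to0$. For $a_0>0$ this holds because $c$ is bounded. For $a_0=0$ it holds because the limit would otherwise violate (9). Every graph therefore ends at the adiabatic front.

At that front the implicit function theorem applies to (20), with $\phi(0)=0$. It gives a unique local curve of solutions $(\phi,c)$, continuous in $\ell\ge0$. For small $\ell>0$ these are simple fronts with $c>0$, by (8), so $\mathcal S$ is not empty. Along any graph, $\ell$ is continuous and positive and tends to zero. Each graph thus contains every point of the local curve with $\ell$ small enough. Since the graphs are disjoint, there is only one.

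As $\eta\to0$, the lower bounds on $c$ give $\ell\to\infty$. By (13), $\phi-\phi_-$ decays exponentially at $-\infty$, uniformly in $\eta$. Hence

$$0<h-h_-\le\frac k\ell\int_{-\infty}^\xi(\phi-\phi_-)\to0$$

locally uniformly. Any limiting profile is a bounded solution of the scalar equation with $C=f-h_-$. It starts from $\phi_-$ and is at least $\theta\tanh\kappa\xi$ for $\xi>0$, so it tends to $u_3$. It is therefore the frozen front, and $c\to c_0$. This completes (i).

For $a_0=0$, the symmetry $(x,\phi,h)\to(-x,-\phi,-h)$ exchanges fronts with speeds $c$ and $-c$. A standing front has $h=k\phi$, so it is the adiabatic one. For it $Hw=-kw$, and $\mathcal L$ has the eigenvalue $k-\eta$, which is positive for $\epsilon<\epsilon_c$. The implicit function theorem continues both Bloch fronts in $a_0$. The derivation of (19) did not use the value of $a_0$, and $\mu_0$, $\mu_1$ and $c$ vary continuously, so both fronts remain stable. This completes (iii). As a check, $\langle s^2\rangle\to2(1-k)/5$ at the bifurcation point, and (9) gives $\epsilon_c-\epsilon\sim\frac25(1-k)c^2$, in agreement with the expansion in [3].

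We have shown that, for $a_1\ge3$, the Ising–Bloch pitchfork of the symmetric model extends to $\epsilon=0$ without folds, secondary branches or oscillatory instabilities. The coexistence of two stable counter-propagating walls, on which the mechanism of [2] rests, thus holds exactly for $0<\epsilon<\epsilon_c$. Several questions remain open. Our estimates do not reach the value $a_1=2$ used in the simulations of [2], or a diffusing inhibitor. Uniqueness concerns simple fronts only, since fronts made of several walls can exist [5]. The wall that runs against a bias has been treated only for small bias. Finally, we have not located the second threshold found in [2], below which two walls bind into a stable traveling domain.

&nbsp;
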